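\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OS}{\mathcal{O}_{K,S}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Avg}{\operatorname{Avg}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}
\title[Integral points in families of orbits]{An elementary proof of uniform
boundedness for integral points in families of orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hindes proved that the number of $S$-integral points in an orbit stays bounded
in a non-isotrivial one-parameter family of rational maps with a marked point.
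We give a short proof that uses only the basic properties of Weil heights and
the Riemann--Hurwitz formula. It needs neither Roth's theorem nor canonical
heights; the Diophantine input is one polynomial identity, used in the manner of
Beukers and Schlickewei. We also recover Hindes's theorems on the average number
of integral points, with a power saving for a fixed map on the projective line.
\end{abstract}
\maketitle

\section{Introduction}

Fix a number field $K$ and a finite set $S$ of its places that includes the
infinite ones, and write $\OS$ for the ring of $S$-integers. Suppose that
$\varphi\in K(z)$ has degree $d\geq2$ and that its second iterate $\varphi^2$ is
not a polynomial. By a theorem of Silverman \cite{Sil93}, each orbit
\[\Orb_\varphi(x)=\{x,\varphi(x),\varphi^2(x),\dots\},\qquad x\in\PP^1(K),\]
meets $\OS$ in a finite set. Hsia and Silverman \cite{HS} bounded the size of
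this set in terms of the heights of $\varphi$ and $x$, and Hindes \cite{Hin}
studied its behavior when $\varphi$ and $x$ move in a family. The purpose of
this note is to reprove Hindes's theorems by simpler means.

Let $X$ be a smooth, projective, geometrically irreducible curve over $K$. A
\emph{family} consists of a rational function $\phi\in K(X)(z)$ of degree
$d\geq2$ and a point $\beta\in\PP^1(K(X))$. The coefficients of $\phi$ define a
morphism $X\to\PP^{2d+1}$, $P\mapsto\phi_P$, which sends all but finitely many
points into the open set $\Rat_d$ of maps of degree $d$. Each iterate
$\beta_n=\phi^n(\beta)$ is a morphism $X\to\PP^1$, and
$\beta_n(P)=\phi_P^n(\beta(P))$ whenever $\phi_P\in\Rat_d$. We set
\begin{align*}
I&=\{P\in X(K)\,:\,\phi_P\in\Rat_d\text{ and $\phi_P^2$ is not a polynomial}\},\\
\nu(P)&=\#\big(\Orb_{\phi_P}(\beta(P))\cap\OS\big)\qquad(P\in I).
\end{align*}
One calls $\phi$ \emph{isotrivial} if some conjugate of it under
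$\PGL_2(\overline{K(X)})$ lies in $\overline K(z)$. The main theorem of
\cite{Hin} is the following.

\begin{theorem}[Hindes]\label{thm:bound}
If $\phi$ is not isotrivial, then $\nu$ is bounded on $I$.
\end{theorem}

The case of an arbitrary curve follows by normalizing its components, since
finitely many parameters do not affect boundedness.

The proof in \cite{Hin} combines three substantial results: the Hsia--Silverman
bound, which rests on a quantitative form of Roth's theorem; the theorem of Call
and Silverman \cite{CS} on the variation of canonical heights; and Baker's
theorem \cite{Bak} on points of canonical height zero over function fields,
obtained by potential theory on the Berkovich line. The Hsia--Silverman bound
has since been sharpened by Yap \cite{Yap}, again through Roth's theorem, and
DeMarco \cite{DeM} has found an elementary proof of Baker's theorem.

Our proof of Theorem \ref{thm:bound} quotes none of these results, nor the
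finiteness theorems of Siegel and Silverman. It has two steps. First, the degrees
of the $\beta_n$ are unbounded unless $\beta$ is preperiodic. This is the case of
Baker's theorem that we need, and our argument for it is a variant of DeMarco's
(see also \cite[\S1.4]{DeM2}). It follows that, after a fixed number of
iterations, the marked point is much higher than the map in almost every fiber.
Second, an orbit that starts so high contains boundedly many integral points.

For the second step we use Siegel's passage from three poles to the unit
equation. Unit equations have been applied to orbits before, for instance in
\cite{KLSTYZ}. In a family, however, one cannot add the bad primes of $\phi_P$ to
$S$ without losing uniformity. We leave $S$ alone and observe that the bad primes
account for only a small fraction of the height of a high point. The method of
Beukers and Schlickewei \cite{BS} tolerates such an error, and the geometric growth
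of heights along an orbit takes the place of their gap principle. The price is a
weaker dependence on $\#S$ than in \cite{HS,Yap}, which does not matter here.

We turn to averages. If $I$ is infinite, choose an ample height $h_X$ on $X$ and
let $\Avg(\phi,\beta)$ be the limit, as $B\to\infty$, of the mean of $\nu$ over
$\{P\in I: h_X(P)\leq B\}$, when this limit exists. Write $H$ for the
multiplicative height on $\PP^1(K)$ relative to $K$.

\begin{theorem}\label{thm:average}
Suppose that $\phi=\varphi\in K(z)$ is a constant family, that $\varphi^2$ is not
a polynomial, and that $\beta$ is non-constant. If $X$ has positive genus, then
$\nu(P)=0$ for all but finitely many $P\in X(K)$. If $X(K)$ is infinite, then
$\Avg(\varphi,\beta)=0$. If $X=\PP^1$, then the mean of $\nu$ over the points
with $H(P)\leq B$ is $O(B^{-1/\#S})$.
\end{theorem}

Apart from the rate of decay, this is also due to Hindes; Gunther and Hindes
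\cite{GH} extended the result on $\PP^1$ to points of bounded degree. Both papers
use a sieve and the Chebotarev density theorem, which we replace by a packing
argument. Here we do quote two classical results: Schanuel's count of rational
points, and Siegel's theorem in positive genus, which the first assertion
contains as a special case.

The same reasoning gives Hindes's conditional theorem on non-constant families.
Its hypothesis \eqref{eq:U}, stated in Section \ref{sec:conditional}, is a special
case of the height uniformity conjecture assumed in \cite{Hin}.

\begin{theorem}\label{thm:conditional}
Suppose that $\phi^2\notin K(X)[z]$ and that
$\hat h_\phi(\beta)=\lim d^{-n}\deg\beta_n$ is positive. Then all but finitely
many $P\in X(K)$ lie in $I$ and give an infinite orbit. If \eqref{eq:U} holds,
then there is an $N$ such that $\beta_n(P)\notin\OS$ for all $n\geq N$ and all
$P\in I$ with infinite orbit. If in addition $X(K)$ is infinite, then
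\[\Avg(\phi,\beta)=\#\{n\geq0\,:\,\beta_n\text{ is a constant in }\OS\}.\]
In particular, the average is zero if no $\beta_n$ is such a constant.
\end{theorem}

The last proviso cannot be dropped; see Remark \ref{rmk:constant}.

\section{Bounds and averages for orbits over a curve}\label{sec:main}

Let $h$ be the absolute logarithmic Weil height. The height of a rational
function, or of a line in the plane, is that of its projective vector of
coefficients. Absolute values on a number field $L$ are normalized so that the
product formula holds and $h(a)=\sum_w\log^+|a|_w$; hence
$\sum_w\big|\log|a|_w\big|=2h(a)$ for $a\in L^*$.

We use Northcott's theorem and the following standard facts
\cite[Chapters 1 and 2]{BG}. A line bundle of positive degree on $X$ is ample, so
its height function is below any given bound at only finitely many points of
$X(K)$. A root of a non-zero polynomial $p$ has height at most $h(p)+\log2$. If
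the coordinates of a point $y$ are integer polynomials in the coordinates of
points $x_1,\dots,x_k$, homogeneous of degree $e_i$ in $x_i$, then
\begin{equation}\label{eq:upper}
h(y)\leq e_1h(x_1)+\dots+e_kh(x_k)+\log\ell,
\end{equation}
where $\ell$ bounds the sum of the absolute values of the coefficients of each
polynomial. Thus $h(f\circ g)\ll h(f)+h(g)+1$, with a constant depending only on
the degrees. For $\varphi=[F:G]$ of degree $d$ we also have
\begin{equation}\label{eq:lower}
h(\varphi(x))\geq d\,h(x)-O_d\big(h(\varphi)+1\big).
\end{equation}
Indeed, the identities $\operatorname{Res}(F,G)\,x_i^{2d-1}=U_iF+V_iG$ express
$[x_0^{2d-1}:x_1^{2d-1}]$ by polynomials of degrees $d-1$, $2d-1$ and $1$ in $x$,
$\varphi$ and $\varphi(x)$, and \eqref{eq:upper} applies.

The two steps described in the introduction are as follows.

\begin{proposition}\label{prop:degree}
If $\phi$ is not isotrivial and the $\beta_n$ are pairwise distinct, then their
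degrees are unbounded.
\end{proposition}

\begin{proposition}\label{prop:orbit}
There are positive integers $C=C(d)$ and $M=M(d,\#S)$ with the following
property. Let $\varphi\in K(z)$ have degree $d\geq2$, with $\varphi^2$ not a
polynomial, and let $x\in\PP^1(K)$ satisfy $h(x)\geq C(h(\varphi)+1)$. Then
$h(\varphi(x))\geq\frac32h(x)$, and $\varphi^n(x)\in\OS$ for at most $M$ values of
$n\geq0$.
\end{proposition}

An infinite orbit has unbounded height, so Proposition \ref{prop:orbit} applies
to a tail of it. This recovers Silverman's theorem; in particular, $\nu(P)$ is
finite for each $P\in I$.

\begin{proof}[Proof of Theorem \ref{thm:bound}]
If $\beta_i=\beta_j$ for some $i<j$, then $\nu\leq j$ on $I$. Otherwise
Proposition \ref{prop:degree} gives an $m$ for which the line bundle
$\beta_m^*\mathcal O(1)\otimes\phi^*\mathcal O(-C)$ on $X$ has positive degree.
The function $h(\beta_m(P))-C\,h(\phi_P)$ is a height for this bundle, so
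\begin{equation}\label{eq:high}
h(\beta_m(P))\geq C\big(h(\phi_P)+1\big)
\quad\text{for all but finitely many }P\in X(K).
\end{equation}
By Proposition \ref{prop:orbit}, $\nu(P)\leq m+M$ for every $P\in I$ satisfying
this inequality. At the finitely many other points of $I$, the value of $\nu$ is
finite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:degree}]
We work over $k=\overline K$ and suppose that the degrees are bounded.
Conjugating by an element of $\PGL_2(k(X))$ keeps them bounded, so we may assume
that $(\beta_0,\beta_1,\beta_2)=(0,1,\infty)$ and $\deg\beta_n\leq e$ for all $n$.
Two distinct maps $X\to\PP^1$ of degree at most $e$ agree at no more than $2e$
points.

For $i\in\{0,1,2\}$, there are at most $2e$ points $P\in X(k)$ such that
$\phi_P\in\Rat_d$ and $\beta_i(P)$ is periodic under $\phi_P$. For if $2e+1$ such
points had the common period $N$, then $\beta_i$ and $\beta_{i+N}$ would agree at
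all of them. Let $\Sigma$ be the finite set consisting of these points and those
with $\phi_P\notin\Rat_d$. For $n\geq3$, the function $\beta_n$ omits the values
$0,1,\infty$ outside $\Sigma$. As $\deg\beta_n\leq e$, there are only finitely many
possibilities for the divisors of $\beta_n$ and $1-\beta_n$.

A non-constant function $u$ is determined by the divisors of $u$ and $1-u$: if
$1-au=b(1-u)$ with $a,b\in k^*$, then $a=b=1$. Since the $\beta_n$ are distinct,
it follows that $\beta_n\in k$ for all large $n$. For these $n$, consider the
linear equations $p(\beta_n)=\beta_{n+1}q(\beta_n)$ in the coefficients of two
polynomials $p,q$ of degree at most $d$. They are defined over $k$, and $\phi$
provides a non-zero solution over $k(X)$, so there is one over $k$. Then $q\neq0$,
and $p/q\in k(z)$ agrees with $\phi$ at infinitely many points. Hence $\phi=p/q$,
contradicting non-isotriviality.
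\end{proof}

Proposition \ref{prop:orbit} requires three lemmas. The first is a slightly weaker
form of \cite[Proposition 3.44]{Sil07}.

\begin{lemma}\label{lem:poles}
If $\varphi\in K(z)$ has degree $d\geq2$ and $\varphi^2$ is not a polynomial, then
$\varphi^5$ has at least three distinct poles in $\PP^1(\overline K)$.
\end{lemma}

\begin{proof}
Put $E_i=\varphi^{-i}(\infty)$, so that $\varphi(E_{i+1})=E_i$. Let $Z$ be the set
of points with only one preimage. Riemann--Hurwitz gives $\#Z\leq2$, and
$E_i\subseteq Z$ whenever $\#E_i=\#E_{i+1}$. Suppose that $\#E_5\leq2$. If
$\#E_3=2$, then $E_3=E_4=Z$, so $\varphi(Z)=Z$ and $E_0=\varphi^3(Z)$ has two
points, which is absurd. If $\#E_3=1$, then two of the singletons
$E_0,E_1,E_2\subseteq Z$ coincide. In each case $E_2=E_0$, so $\varphi^2$ is a
polynomial.
\end{proof}

The second lemma contains all the Diophantine approximation that we need. Its
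statement and the method of proof are due to Beukers and Schlickewei
\cite[\S2]{BS}, and the polynomials are the classical Pad\'e approximants of Thue
and Siegel.

\begin{lemma}\label{lem:pade}
There is an absolute constant $c\geq1$ such that, for all
$u,u'\in\overline\QQ\setminus\{0,1\}$ and $n\geq1$,
\[(n-1)\,h(u)\leq h\Big(\frac{u'}{u^{2n}}\Big)
+h\Big(\frac{1-u'}{(1-u)^{2n}}\Big)+cn.\]
\end{lemma}

\begin{proof}
The differential $(t-z)^{3n+1}\,t^{-n-1}(1-t)^{-n-1}\,dt$ has, at $t=0$ and $t=1$,
the residues
\[A(z)=\sum_{j=0}^n\binom{3n+1}{j}\binom{2n-j}{n}(-z)^{3n+1-j},
\qquad B(z)=(-1)^nA(1-z).\]
These have degree $3n+1$ and are divisible by $z^{2n+1}$ and $(1-z)^{2n+1}$
respectively. For $j>n$, the coefficient of $z^j$ in the differential is regular
at $t=\infty$. By the residue theorem, $Q=A+B$ has degree at most $n$.

The Wronskian $W=AB'-A'B=AQ'-A'Q$ has degree at most $4n$ and is divisible by
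$z^{2n}(1-z)^{2n}$. It is non-zero, since otherwise $A$ would be proportional to
$B$ and would have $4n+2$ zeros. Therefore $W(u)\neq0$.

The identity $A+B=Q$ and its derivative show that the point
$(\xi,\zeta)=(u^{2n},(1-u)^{2n})$ lies on the two lines
\[\frac{A^{(i)}(u)}{u^{2n}}\,\xi+\frac{B^{(i)}(u)}{(1-u)^{2n}}\,\zeta=Q^{(i)}(u)
\qquad(i=0,1),\]
which are distinct because $W(u)\neq0$. Their coefficients are polynomials in $u$
of degree at most $n+1$, with integer coefficients of size $e^{O(n)}$. So both
lines have height at most $(n+1)h(u)+O(n)$. The same point lies on the line
$a\xi+b\zeta=1$, where $a=u'/u^{2n}$ and $b=(1-u')/(1-u)^{2n}$. This line differs
from at least one of the first two. Solving for the intersection and applying
\eqref{eq:upper}, we get
\[2n\,h(u)\leq h([1:\xi:\zeta])\leq h(a)+h(b)+(n+1)h(u)+O(n).\qedhere\]
\end{proof}

The third lemma is a uniform version of Siegel's theorem on $\PP^1$, in the spirit
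of \cite{Sil87}. The sorting of solutions by direction again comes from \cite{BS};
for solutions that are merely close to a group of units, compare \cite{BEG}.

\begin{lemma}\label{lem:classes}
There are constants $C_0=C_0(D)$ and $M_0=M_0(D,\#S)$ with the following property.
If $f\in K(z)$ has degree $D$ and at least three distinct poles, then the set
\[\big\{x\in\PP^1(K)\,:\,f(x)\in\OS,\ \ h(x)\geq C_0(h(f)+1)\big\}\]
splits into at most $M_0$ classes, such that $h(x')\leq216\,h(x)$ whenever $x$ and
$x'$ are in the same class.
\end{lemma}

\begin{proof}
Put $\eta=h(f)+1$; implied constants depend only on $D$. Adjoin three poles of $f$
to $K$ to obtain a field $L$, and let $T$ be the set of places of $L$ above $S$.
Then $\#T\leq D^3\#S$. Let $\mu\in\PGL_2(L)$ send these poles to $0,1,\infty$, and
write $f\circ\mu^{-1}=p/q$ in lowest terms. The poles have height $O(\eta)$, hence
so do $\mu$ and $p/q$. For $x$ in our set, put $u=\mu(x)\in L\setminus\{0,1\}$.
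Since $h(u)=h(x)+O(\eta)$, taking $C_0$ large ensures that
\[\tfrac12h(x)\leq h(u)\leq2h(x)\qquad\text{and}\qquad h(u)\geq4c.\]

We first estimate $u$ and $1-u$ away from $T$. The number $u$ is a root of
$r=p-f(x)q$. Since $\deg q<\deg p=D$ and $q(0)=q(1)=0$, the polynomials
\[r(z),\qquad z^Dr(1/z),\qquad z^Dr(1-1/z)\]
have the non-zero leading coefficients $p_D$, $p(0)$, $p(1)$, where $p_D$ is the
leading coefficient of $p$. They vanish at $u$, $1/u$, $1/(1-u)$ respectively. Let
$y$ be one of these three roots and $a$ the corresponding leading coefficient. Let
$m_w$ be the largest $w$-adic absolute value of a coefficient of $p$ or $q$. For
$w\notin T$ we have $|f(x)|_w\leq1$, so all coefficients of the three polynomials
have absolute value at most $m_w$. The ultrametric inequality then gives
$\max(1,|y|_w)\leq m_w/|a|_w$. By the product formula and \eqref{eq:upper},
\[\sum_{w\notin T}\log^+|y|_w\leq\sum_{w}\log\frac{\max(m_w,|a|_w)}{|a|_w}
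\leq h(p/q)+\log(D+1).\]
As $\log^+|1-u|_w=\log^+|u|_w$ for $w\notin T$, we conclude that
\begin{equation}\label{eq:outside}
\sum_{w\notin T}\Big(\big|\log|u|_w\big|+\big|\log|1-u|_w\big|\Big)
\ll\eta.
\end{equation}
After enlarging $C_0$, the left side is at most $h(u)/8$.

Now consider the vector, indexed by the places of $L$,
\[\lambda(u)=\frac1{h(u)}\big(\log|u|_w,\ \log|1-u|_w\big)_w.\]
Its $\ell^1$-norm is $\|\lambda(u)\|=2(h(u)+h(1-u))/h(u)\leq5$, and its part
outside $T$ has norm at most $1/8$. Partition the ball of radius $5$ in
$\mathbb R^{2\#T}$ into sets of diameter at most $1/4$, whose number $M_0$ is
bounded in terms of $D$ and $\#S$. Classify $x$ by the set containing the $T$-part
of $\lambda(u)$. If $x$ and $x'$ are in the same class and $u'=\mu(x')$, then
$\|\lambda(u')-\lambda(u)\|\leq1/2$.

Put $\rho=h(u')/h(u)$. If $\rho\geq2$, take $n=\lfloor\rho/2\rfloor$. Dividing
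Lemma \ref{lem:pade} by $h(u)/2$ and using $h(u)\geq4c$, we obtain
\[2(n-1)-\frac n2\leq\|\rho\lambda(u')-2n\lambda(u)\|
\leq\rho\|\lambda(u')-\lambda(u)\|+(\rho-2n)\|\lambda(u)\|\leq(n+1)+10.\]
Thus $n\leq26$. In all cases $\rho<54$, and so $h(x')\leq216\,h(x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:orbit}]
By Lemma \ref{lem:poles}, we may apply Lemma \ref{lem:classes} to $f=\varphi^5$,
whose height is $O_d(h(\varphi)+1)$. Put $x_n=\varphi^n(x)$. If $C$ is large in
terms of $d$, then $h(x)\geq C_0(h(f)+1)$, and \eqref{eq:lower} gives
$h(x_{n+1})\geq\frac32h(x_n)$ for all $n$, by induction. If $x_{n+5}\in\OS$, then
$x_n$ belongs to one of the $M_0$ classes. Since $(3/2)^{14}>216$, each class
contains at most $14$ of the $x_n$. So we may take $M=5+14M_0$.
\end{proof}

This completes the proof of Theorem \ref{thm:bound}. To pass to averages, we need
to know that a single function rarely takes integral values. For earlier results
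of this kind, see \cite[Chapter 9]{Ser} and \cite{Hin,GH}.

\begin{lemma}\label{lem:density}
Let $f\in K(X)$ be non-constant, and let $Y=\{P\in X(K):f(P)\in\OS\}$. If $X$ has
positive genus, then $Y$ is finite. If $X=\PP^1$, then the proportion of points
with $H(P)\leq B$ that lie in $Y$ is $O(B^{-1/\#S})$. Consequently, if $X(K)$ is
infinite, then $Y$ has density zero in $X(K)$ with respect to any ample height.
\end{lemma}

\begin{proof}
The first assertion is Siegel's theorem \cite{Sie}. Let $X=\PP^1$, and put
$s=\#S$ and $D=\deg f$. Schanuel's theorem \cite{Sch} states that
$\#\{P\in\PP^1(K):H(P)\leq B\}\sim c_KB^2$ with $c_K>0$. A change of coordinate
over $K$ alters $H$ by a bounded factor, so we may assume that $\infty$ is not a
pole of $f$. Write $\|\cdot\|_v=|\cdot|_v^{[K:\QQ]}$. With this normalization, a
disc of radius $r$ in $K_v$ has Haar measure $\asymp r$.

Let $t\in Y$ satisfy $B/2<H(t)\leq B$, with $B$ large. Then
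\[\prod_{v\in S}\max(1,\|f(t)\|_v)=H(f(t))\gg B^D,\]
so $\|f(t)\|_v\gg B^{D/s}$ for some $v\in S$. By the partial fraction expansion of
$f$, some pole $\alpha\in\overline{K_v}$ satisfies $\|t-\alpha\|_v\ll B^{-1/s}$.
On the other hand, distinct $t,t'\in K$ of height at most $B$ satisfy
\[\|t-t'\|_v\geq H(t-t')^{-1}\gg B^{-2}.\]
Thus the points $t$ attached to a given pair $(v,\alpha)$ are the centers of
disjoint discs of measure $\gg B^{-2}$ inside a disc of measure $\ll B^{-1/s}$, and
there are $O(B^{2-1/s})$ of them. Summing over the pairs $(v,\alpha)$ and over
dyadic ranges proves the second assertion. The third follows, because a curve of
genus zero with a rational point is $\PP^1$, and an ample height on $\PP^1$ is a
positive multiple of $h$ up to $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:average}]
By Lemmas \ref{lem:poles} and \ref{lem:classes}, there is an
$R\geq C(h(\varphi)+1)$ such that every $x\in\PP^1(K)$ with $\varphi^5(x)\in\OS$
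has height less than $R$. As $\beta$ is non-constant, $h(\beta(P))\geq R$ for all
but finitely many $P\in X(K)$. For such $P$, the whole orbit has height at least
$R$ by Proposition \ref{prop:orbit}, and therefore
\[\nu(P)\leq\#\{0\leq n\leq4\,:\,\beta_n(P)\in\OS\}.\]
At the remaining points $\nu$ is finite. All three assertions now follow from
Lemma \ref{lem:density}, applied to the non-constant functions
$\beta_0,\dots,\beta_4$.
\end{proof}

\section{Averages under a height uniformity hypothesis}\label{sec:conditional}

The proof of Theorem \ref{thm:average} used a bound for the height of every $x$
with $\varphi^5(x)\in\OS$. For a non-constant family, Lemma \ref{lem:classes} does
not provide such a bound uniformly in the parameter. The hypothesis of Theorem
\ref{thm:conditional} is that there are constants $\kappa_1,\kappa_2$ with
\begin{equation}\label{eq:U}
h(x)\leq\kappa_1h_X(P)+\kappa_2\quad\text{whenever }P\in I,\ x\in\PP^1(K)
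\text{ and }\phi_P^5(x)\in\OS.\tag{U}
\end{equation}
In view of Lemma \ref{lem:poles}, this is the case of \cite[Conjecture 3.1]{Hin}
in which the family of curves is $\PP^1\times X\to X$ and the maps are the
$\phi_P^5$.

\begin{proof}[Proof of Theorem \ref{thm:conditional}]
Having a polynomial second iterate is a closed condition on $\Rat_d$, and it fails
at the generic point of $X$. Hence $X(K)\setminus I$ is finite. Since
$\hat h_\phi(\beta)>0$, we have $\deg\beta_n\to\infty$, so \eqref{eq:high} holds
for every large $m$. For almost all $P$, Proposition \ref{prop:orbit} then shows
that the heights $h(\beta_n(P))$, $n\geq m$, are strictly increasing. In
particular, the orbit is infinite.

Assume \eqref{eq:U}. Comparing degrees as in the proof of \eqref{eq:high}, we may
choose $m$ so that also $h(\beta_m(P))>\kappa_1h_X(P)+\kappa_2$ for almost all $P$.
Thus, outside a finite set of parameters, $\beta_n(P)\notin\OS$ for all
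$n\geq m+5$. Each exceptional $P\in I$ with infinite orbit has $\beta_n(P)\in\OS$
for only finitely many $n$. This proves the existence of $N$.

Finally, let $X(K)$ be infinite. For almost all $P$ we have
$\nu(P)=\#\{n<N:\beta_n(P)\in\OS\}$, and no $\beta_n$ with $n\geq N$ is a constant
in $\OS$. By Lemma \ref{lem:density}, a non-constant $\beta_n$ contributes $0$ to
the average. A constant $\beta_n$ contributes $1$ if it lies in $\OS$, and $0$
otherwise.
\end{proof}

\begin{remark}\label{rmk:constant}
The conditional theorem is stated in \cite{Hin} with average zero and no
restriction on constant iterates, but the restriction is necessary. Let
$\varphi\in K(z)$ have degree $d\geq2$, with $\varphi^2$ not a polynomial. Over
$X=\PP^1$, take $\phi_t(z)=\varphi(z+t)-t$ and $\beta=0$. Then $\phi^2$ is not a
polynomial, and $\beta_n=\varphi^n(t)-t$ has degree at least $d^n-1$, so
$\hat h_\phi(\beta)>0$. Yet every orbit contains $0$, and hence $\nu\geq1$ on $I$.
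\end{remark}

\end{document}
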